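\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bcl}{\overline{\beta}^{\,\mathrm{cluster}}_c}
\newcommand{\bL}{\beta_{L^2}(\Z^d)}

\title[The very strong disorder threshold on percolation clusters]{The very strong disorder threshold for directed polymers on supercritical percolation clusters}
\author{Claude}
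\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study directed polymers on the infinite cluster of supercritical Bernoulli bond percolation on $\Z^d$, $d\ge3$. We prove that the quenched free energy exists and does not depend on the percolation parameter, and that it vanishes if and only if some infinite connected subgraph of $\Z^d$ is in weak disorder. In particular, the threshold for very strong disorder is at least the critical point $\beta_c(\Z^d)$ of the full lattice. This strictly improves the $L^2$ bound of Cottini and Nitzschner. We also show that at high temperature the logarithm of the normalized partition function is of exact order $-n/\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines when the normalized partition function of a directed polymer on a supercritical percolation cluster decays exponentially. \medskip

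On the full lattice $\Z^d$, $d\ge3$, the polymer has a single transition. Junk and Lacoin \cite{JL1,JL2} proved that the normalized partition function has a positive limit for $\beta\le\beta_c(\Z^d)$ and decays exponentially for larger $\beta$. Polymers on general graphs, studied by Cosco, Seroussi and Zeitouni \cite{CSZ}, can behave differently. On the percolation cluster, Nitzschner \cite{N} showed that the limit vanishes for every $\beta>0$. Cottini and Nitzschner \cite{CN} then showed that the decay is subexponential below the $L^2$ threshold of the lattice, and asked how the onset of exponential decay compares with $\beta_c(\Z^d)$ (see the final remark of \cite{CN}). We know of no later improvement of their bound. \medskip

We now set up the model. Let $d\ge3$, let $\E^d$ be the edge set of $\Z^d$, and let $\Q_p$ be Bernoulli bond percolation with $p\in(p_c(d),1)$. We write $\cC_\infty$ for the infinite cluster and $\widehat\Q_p=\Q_p[\,\cdot\,|\,0\in\cC_\infty]$. Besides typical configurations, we consider all of
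\[
\cG=\{\mu\in\{0,1\}^{\E^d}:\text{the open cluster $\cC(\mu)$ of the origin is infinite}\}.
\]
Up to translation, the graphs $\cC(\mu)$, $\mu\in\cG$, are exactly the infinite connected subgraphs of $\Z^d$. Under $P_{x,\mu}$, the process $(X_k)_{k\ge0}$ is the simple random walk on $\cC(\mu)$ started at $x$. The environment $(\omega(i,x))_{i\ge1,x\in\Z^d}$ is i.i.d.\ under $\P$, with mean zero and variance one. As in \cite{CN}, we assume that for some $a>0$,
\[
\lambda(\beta)=\log\E[e^{\beta\omega(1,0)}]<\infty\qquad\text{for all }\beta\ge-a.
\]
For $\beta\ge0$ set $\eta(i,x)=e^{\beta\omega(i,x)-\lambda(\beta)}$ and
\[
W^\beta_{n,\mu}=E_{0,\mu}\Big[\prod_{i=1}^n\eta(i,X_i)\Big],\qquad
Z^\beta_{n,\mu}(x,y)=E_{x,\mu}\Big[\prod_{i=1}^n\eta(i,X_i)\,;\,X_n=y\Big].
\]
The limit of the martingale $W^\beta_{n,\mu}$ is either a.s.\ positive (\emph{weak disorder}) or a.s.\ zero (\emph{strong disorder}). The alternative depends only on $\beta$ and the graph $G=\cC(\mu)$. There is $\beta_c(G)\in[0,\infty]$ with weak disorder below it and strong disorder above it, see \cite[Proposition 1.2]{CSZ}. The threshold for \emph{very strong disorder} on the cluster is
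\[
\overline\beta_c(\cC_\infty)=\inf\Big\{\beta\ge0:\limsup_{n\to\infty}\tfrac1n\E[\log W^\beta_{n,\mu}]<0\Big\}.
\]
Finally, with $\mathsf p_k$ the $k$-step distribution of the simple random walk on $\Z^d$, let
\[
\chi(\beta)=e^{\lambda(2\beta)-2\lambda(\beta)}-1,\qquad \mathsf K=\sum_{k\ge1}\sum_{z\in\Z^d}\mathsf p_k(z)^2,\qquad \bL=\sup\{\beta\ge0:\chi(\beta)\mathsf K<1\}.
\]
The main theorem of \cite{CN} states that, for environments unbounded from above, $\overline\beta_c(\cC_\infty)$ is a.s.\ a constant, and that this constant is at least $\bL$. Our main result identifies the constant, and does not need unboundedness. It involves the function
\begin{equation}\label{eq:F}
\fF(\beta)=\sup_{m\ge1}\ \max_{\nu\in\cG}\ \frac1{2m}\E\big[\log Z^\beta_{2m,\nu}(0,0)\big]\le0,
\end{equation}
which does not depend on $p$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $p\in(p_c(d),1)$. For $\widehat\Q_p$-a.e.\ $\mu$ and every $\beta\ge0$:
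\begin{enumerate}
\item[(i)] $\frac1n\log W^\beta_{n,\mu}$ converges to $\fF(\beta)$, $\P$-a.s.\ and in expectation;
\item[(ii)] $\fF(\beta)=0$ if and only if weak disorder holds at $\beta$ on some infinite connected subgraph $G$ of $\Z^d$. Consequently,
\begin{equation}\label{eq:main}
\overline\beta_c(\cC_\infty)=\bcl:=\sup_G\beta_c(G)\ \ge\ \beta_c(\Z^d).
\end{equation}
If the supremum is finite, it is attained by a graph which is in weak disorder at $\bcl$.
\end{enumerate}
\end{theorem}

Since $\beta_c(\Z^d)>\bL$ whenever the latter is finite, see \eqref{eq:gap}, this is a strict improvement of the bound in \cite{CN}. It also shows that dilution never lowers the threshold for very strong disorder, however close $p$ is to $p_c(d)$.

We do not know whether the inequality in \eqref{eq:main} is always an equality. We prove two results in that direction. First, $\Z^d$ has the largest $L^2$ threshold among its subgraphs (Proposition~\ref{prop:L2}). Second, for Gaussian environments the bound \eqref{eq:main} is asymptotically sharp in high dimension, whereas the $L^2$ bound misses a factor $\sqrt2$.

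\begin{proposition}\label{prop:highd}
If $\omega(1,0)$ is standard Gaussian, then as $d\to\infty$,
\[
\bcl\sim\beta_c(\Z^d)\sim\sqrt{2\log d},\qquad\text{while}\qquad\bL\sim\sqrt{\log d}.
\]
\end{proposition}

Our second theorem concerns the speed of decay. By \cite[Theorem 1.2]{CN}, for $0<\beta<\bcl$ one has $n^{-1}(\log n)^\kappa\log W^\beta_{n,\mu}\to-\infty$ for an implicit exponent $\kappa=\kappa(p)$.

\begin{theorem}\label{thm:decay}
Let $d\ge3$ and $p\in(p_c(d),1)$. There is $\chi_0=\chi_0(d)>0$ such that for $\widehat\Q_p$-a.e.\ $\mu$ and every $\beta>0$, the following hold $\P$-a.s.\ for all large $n$, with deterministic $c,C\in(0,\infty)$:
\begin{enumerate}
\item[(i)] $\log W^\beta_{n,\mu}\le-c\,n/\log n$;
\item[(ii)] if $\chi(\beta)\le\chi_0$, then $\log W^\beta_{n,\mu}\ge-C\,n/\log n$;
\item[(iii)] if $\beta\le\bcl$, then $\log W^\beta_{n,\mu}\ge-C\,n\log\log n/(\log n)^{1/(2d)}$.
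\end{enumerate}
\end{theorem}

Thus every $\kappa>1$ is admissible, and for small $\beta$ no $\kappa\le1$ is. \medskip

We comment on the proofs and on what they borrow. As in \cite{CN}, lower bounds come from sending the polymer to a rare favorable region. We allow a copy of a finite piece of an arbitrary subgraph, and reversibility shows that this strategy is optimal.

Part (ii) of Theorem~\ref{thm:main} requires a version of the Junk--Lacoin theorem that is uniform over $\cG$. We follow the scheme of \cite{JL1,JL2}, which has also been adapted to Brownian polymers in \cite{HXX}: a tail bound for point-to-point partition functions, concatenation, size-biasing, and the finite-volume criterion of Comets and Vargas \cite{CV}. Two ingredients replace translation invariance. One is the extremality of $\Z^d$ for second moments. The other is a short proof of the tail bound by a stopped second moment computation, using a quadratic functional in the spirit of Carmona and Hu \cite{CH}.

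For Theorem~\ref{thm:decay}(i) we use tubes as traps, as in \cite{N,CN}, with a change of measure going back to Lacoin \cite{L}. Our tubes have fixed length. The matching lower bound comes from boxes with a single exit. \medskip

Section~\ref{s:notation} collects notation and general estimates, and Section~\ref{s:patterns} locates prescribed patterns in the cluster. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{s:free} and~\ref{s:threshold}, the latter also containing the proof of Proposition~\ref{prop:highd}. Section~\ref{s:decay} is devoted to Theorem~\ref{thm:decay}. \medskip

Unless stated otherwise, constants $c,C,c_1,\dots$ may depend on $d$, $p$, $\beta$ and the law of $\omega$, but never on the configuration $\mu\in\cG$.

\section{Notation and useful results}\label{s:notation}

We write $B(x,r)$ for the closed $\ell^\infty$-ball in $\Z^d$, and $E(A)$ for the set of edges with at least one endpoint in $A$. The \emph{chemical distance} is the graph distance along open edges. The shift $\tau_x$ is given by $(\tau_x\mu)_e=\mu_{e+x}$. If $\mu\in\cG$ and $x\in\cC(\mu)$, then $\tau_x\mu\in\cG$. The set $\cG$ is compact in the product topology, being the intersection of the closed events that $0$ is connected to the complement of $B(0,r)$.

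The case $\beta=0$ being trivial, we fix $\beta>0$ and usually drop $\beta$ and $\mu$ from the notation. We write $q_k(x,y)=P_{x,\mu}[X_k=y]$, $d_x$ for the degree of $x$, and $\cF_n=\sigma(\omega(i,\cdot):i\le n)$. Let $Z_{k,n}(x,y)$ be $Z_{n-k}(x,y)$ evaluated in the environment $\omega(k+\cdot,\cdot)$, and let $W_n(x)=\sum_yZ_n(x,y)$. Note that $\chi=\chi(\beta)$ is the variance of $\eta=\eta(1,0)$, and that it is strictly increasing in $\beta$.

On $\Z^d$, weak disorder holds for $\beta<\bL$, and
\begin{equation}\label{eq:gap}
\beta_c(\Z^d)>\bL\qquad\text{whenever }\bL<\infty.
\end{equation}
This follows from Birkner's criterion \cite{B} and from \cite{BS,BT}; see \cite[Theorem B]{JL1}.

The next lemma is the concentration estimate of \cite{CSY,LW}. We recall the argument because we need it uniformly, and for point-to-point partition functions.

\begin{lemma}\label{lem:conc}
There are $s_0\in(0,\frac12]$ and $C$ such that, if $Z$ is $W_n(x)$ or a non-zero $Z_n(x,y)$, then
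\[
\E[Z^s]\le\exp\big(s\,\E[\log Z]+Cs^2n\big)\qquad\text{for }|s|\le s_0.
\]
In particular, for every $\mu\in\cG$, $\P$-a.s., $|\log W_n-\E[\log W_n]|\le n^{2/3}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $Z^{(j)}$ be $Z$ with the weights at time $j$ replaced by $1$. Then $V_j=\log(Z/Z^{(j)})=\log\sum_x\alpha_x\eta(j,x)$, where $\alpha$ is a probability vector independent of $\omega(j,\cdot)$. For $t=1\wedge(a/\beta)$, convexity gives
\[
e^{t|V_j|}\le\sum_x\alpha_x\big(\eta(j,x)+\eta(j,x)^{-t}\big),
\]
so $\E[e^{t|V_j|}\,|\,\cF_{j-1}]\le C$. The $j$-th martingale increment of $\log Z$ is $D_j=\E[V_j|\cF_j]-\E[V_j|\cF_{j-1}]$. Hence $\E[e^{t|D_j|}|\cF_{j-1}]\le C$, and Taylor's formula gives $\E[e^{sD_j}|\cF_{j-1}]\le e^{Cs^2}$ for $|s|\le t/2$. This proves the first claim. The second follows from Chernoff's bound and the Borel--Cantelli lemma.
\end{proof}

Upper bounds rely on the following standard tools, see \cite{CV} and \cite[Section 3]{JL2}.

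\begin{lemma}\label{lem:upper}
For $\mu\in\cG$, $s\in(0,1)$ and $1\le T\le n$,
\begin{equation}\label{eq:fv}
\E[W_n^s]\le\Big(\max_{x\in\cC(\mu)\cap B(0,n)}\sum_y\E[Z_T(x,y)^s]\Big)^{\lfloor n/T\rfloor}.
\end{equation}
Moreover, for any event $A$,
\begin{equation}\label{eq:event}
\sum_y\E\big[\sqrt{Z_T(x,y)}\big]\le(2T+1)^d\Big(\sqrt{\P[A]}+\sqrt{\E[W_T(x);A^c]}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $W_n^s$ is a supermartingale, we may assume that $T$ divides $n$. Decompose $W_n$ according to the positions at multiples of $T$, and use $(\sum a_i)^s\le\sum a_i^s$ and independence. This gives \eqref{eq:fv}. For \eqref{eq:event}, bound each of the at most $(2T+1)^d$ non-zero terms $Z_T(x,y)$ by $W_T(x)$, and apply Cauchy--Schwarz on $A$ and on $A^c$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mu\in\cG$, and let $D\subseteq\cC(\mu)$ be a finite set at chemical distance $r\le n$ from $0$. For $T\ge1$,
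\[
\E[\log W_n]\ge\frac nT\min_{x\in D}\E\Big[\log\sum_{y\in D}Z_T(x,y)\Big]-C(r+T).
\]
\end{lemma}

\begin{proof}
Keep only the paths that follow a fixed geodesic to $D$ and lie in $D$ at all times $r+jT\le n$. Each step along the geodesic, and each step after the last complete block, lowers the expected logarithm by at most $\lambda(\beta)+\log(2d)$. Each complete block multiplies the restricted partition function by $\sum_{x\in D}\alpha_x\sum_{y\in D}Z_{k,k+T}(x,y)$, where $\alpha$ is an $\cF_k$-measurable probability vector. By concavity, the expected logarithm of this factor is at least the minimum in the statement. That minimum is non-positive, and there are at most $n/T$ blocks.
\end{proof}

\section{Prescribed patterns in $\cC_\infty$}\label{s:patterns}

For $\nu\in\cG$ and $m\ge1$, we call $y$ a \emph{$(\nu,m)$-site} of $\mu$ if $\tau_y\mu=\nu$ on $E(B(0,m))$. Let $N_{\nu,m}(x,r)$ be the event that some vertex lies at chemical distance exactly $r$ from $x$, but no $(\nu,m)$-site lies within chemical distance $r$ of $x$.

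\begin{lemma}\label{lem:pattern}
Let $v=(2m+3)^d$ and $\rho=(p\wedge(1-p))^{dv}$. For every $\nu\in\cG$ and every integer $r\ge2v$,
\[
\Q_p[N_{\nu,m}(x,r)]\le e^{-\rho r/(2v)}.
\]
\end{lemma}

\begin{proof}
Tile $\Z^d$ by cubes $B(y,m+1)$. Call such a cube \emph{marked} if $y$ is a $(\nu,m)$-site and all edges with both endpoints in the shell $B(y,m+1)\setminus B(y,m)$ are open. This event depends only on the edges inside the cube, and has probability at least $\rho$.

In a marked cube the shell is connected, and it is connected to $y$ because $\nu\in\cG$. On $N_{\nu,m}(x,r)$ the cluster of $x$ is not contained in a single cube. So each of its vertices in a marked cube is joined to the shell, and hence to the center, inside that cube, by a path of length at most $v$. It follows that on $N_{\nu,m}(x,r)$ the chemical ball of radius $r-v$ around $x$ meets no marked cube. This ball has at least $r/2$ vertices, so it meets at least $r/(2v)$ cubes.

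Order the cluster of $x$ by chemical distance from $x$, breaking ties lexicographically. Let $Q_1,Q_2,\dots$ be the cubes in order of first appearance. The existence and the identity of $Q_{j+1}$ are determined by the edges inside $Q_1,\dots,Q_j$ and the edges joining distinct cubes. Indeed, a geodesic to a closest vertex outside $Q_1\cup\dots\cup Q_j$ uses only such edges. Each new cube is therefore marked with conditional probability at least $\rho$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:all}
There is $c_1=c_1(d,p)>0$ such that, with $m_n=\lfloor c_1(\log n)^{1/d}\rfloor$, the following holds for $\widehat\Q_p$-a.e.\ $\mu$ and all large $n$. For every $\nu\in\cG$, there is a $(\nu,m_n)$-site within chemical distance $\sqrt n$ of the origin.
\end{lemma}

\begin{proof}
Choose $c_1$ so that $\rho\ge n^{-1/4}$ for $m=m_n$ and large $n$. There are at most $2^{dv}\le n^{1/4}$ configurations on $E(B(0,m_n))$. By Lemma~\ref{lem:pattern}, the statement fails at $n$ with probability at most $Cn^{1/4}\exp(-cn^{1/4}/\log n)$, which is summable.
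\end{proof}

\section{Proof of Theorem~\ref{thm:main}, Part (i): the free energy}\label{s:free}

Set $b_m=\max_{\nu\in\cG}\E[\log Z_{2m,\nu}(0,0)]$, so that $\fF=\sup_mb_m/(2m)$. The expectation depends on $\nu$ only through the edges of $E(B(0,m))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (i)]
Let $\mu$ be as in Lemma~\ref{lem:all}. Apply Lemma~\ref{lem:lower} with $T=2m$ and $D=\{y\}$, where $y$ is a $(\nu,m)$-site for a maximizing $\nu$. For large $n$ this gives
\begin{equation}\label{eq:low}
\E[\log W_{n,\mu}]\ge n\,\frac{b_m}{2m}-C\sqrt n\qquad\text{for all }1\le m\le m_n.
\end{equation}

For the upper bound, let $\nu\in\cG$ be arbitrary and let $q_m(0,y)>0$. Write $Z_m(x,y)=\eta(m,y)Z^\circ_m(x,y)$, where $Z_m^\circ$ involves only the times $1,\dots,m-1$. Reversing both the path and these times shows that $d_0Z^\circ_m(0,y)$ and $d_yZ^\circ_m(y,0)$ have the same law. Since $Z_{2m}(0,0)\ge Z_{0,m}(0,y)Z_{m,2m}(y,0)$, we get
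\[
b_m\ge2\,\E[\log Z_m(0,y)]-\log(2d).
\]
By Lemma~\ref{lem:conc}, for $0<s\le s_0$ and all $\nu\in\cG$,
\[
\sum_y\E[Z_{m,\nu}(0,y)^s]\le C(2m+1)^d\exp\big(\tfrac s2b_m+Cs^2m\big).
\]
Take $s=s_0/\sqrt m$, and combine \eqref{eq:fv} with $\E[\log W_n]\le s^{-1}\log\E[W_n^s]$. For all $\nu\in\cG$ and $m\ge2$ we obtain
\begin{equation}\label{eq:up}
\limsup_{n\to\infty}\frac1n\E[\log W_{n,\nu}]\le\frac{b_m}{2m}+C\frac{\log m}{\sqrt m}.
\end{equation}
By \eqref{eq:low} and \eqref{eq:up}, $\frac1n\E[\log W_{n,\mu}]\to\fF$. Lemma~\ref{lem:conc} gives the almost sure convergence.
\end{proof}

We record three consequences. First, \eqref{eq:up} and part (i) give
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac1n\E[\log W_{n,\nu}]\le\fF\quad\text{for all }\nu\in\cG,\qquad\text{and}\qquad\frac{b_m}{2m}\ge\fF-C\frac{\log m}{\sqrt m}.
\end{equation}
Second, by \eqref{eq:fv} and part (i),
\begin{equation}\label{eq:crit}
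\fF<0\quad\text{if}\quad\max_{\nu\in\cG}\sum_y\E[Z_{T,\nu}(0,y)^s]<1\ \text{ for some }T\ge1\text{ and }s\in(0,1).
\end{equation}
Third, $\fF+\lambda$ is a finite supremum of convex functions of $\beta$, so $\fF$ is continuous on $(0,\infty)$.

\section{Proof of Theorem~\ref{thm:main}, Part (ii): identification of the threshold}\label{s:threshold}

We first show that above the $L^2$ threshold of the lattice, second moments grow on all subgraphs at once. Let $g_n(\mu)=\sum_y\E[Z_{n,\mu}(0,y)^2]$.

\begin{proposition}\label{prop:L2}
If $\beta>\bL$, there is $m\ge1$ such that $g_m(\mu)\ge2$ for all $\mu\in\cG$. In fact $\min_\cG g_n\to\infty$, so $W_{n,\mu}$ is unbounded in $L^2$ for every $\mu\in\cG$.
\end{proposition}

\begin{proof}
Fix $\mu\in\cG$. The kernel $\mathsf Q(x,y)=\sqrt{d_x/d_y}\,q_1(x,y)$ is a self-adjoint contraction of $\ell^2(\cC(\mu))$, and $\mathsf Q^k(x,y)=\sqrt{d_x/d_y}\,q_k(x,y)$. Put $K(x,y)=\sum_{k\ge1}\mathsf Q^k(x,y)^2$. \smallskip

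\emph{Step 1: comparison with the lattice.} For $\varepsilon>0$, let $\psi$ be the unit vector proportional to $\sqrt{d_x}\,e^{-\varepsilon|x|_1}$ on $\cC(\mu)$, extended by zero to $\Z^d$. We claim that
\begin{equation}\label{eq:comp}
\liminf_{\varepsilon\downarrow0}\,\langle\psi,K\psi\rangle\ge\mathsf K.
\end{equation}
Let $r_k(z)=\sum_x\psi(x)\mathsf Q^k(x,x+z)\psi(x+z)$. Since $\sum_x\psi(x)\psi(x+z)\le1$, Cauchy--Schwarz gives
\[
r_k(z)^2\le\sum_x\psi(x)\mathsf Q^k(x,x+z)^2\psi(x+z).
\]
Hence $\langle\psi,K\psi\rangle\ge\sum_{k\ge1}\sum_zr_k(z)^2$. The Fourier transform of $r_k$ is $\hat r_k(\theta)=\int t^k\varrho_\theta(dt)$, where the probability measure $\varrho_\theta$ on $[-1,1]$ is the spectral measure of $\mathsf Q$ at the vector $e^{i\theta\cdot x}\psi(x)$. For $\gamma\in(0,1)$, Jensen's inequality gives
\[
\sum_{k\ge0}\gamma^k\hat r_k(\theta)^2=\iint\frac{\varrho_\theta(dt)\varrho_\theta(dt')}{1-\gamma tt'}\ge\frac1{1-\gamma\hat r_1(\theta)^2}.
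\]
Now $\hat r_1(\theta)=\sum_{j=1}^dw_j\cos\theta_j$ with $w_j\ge0$ and $\sum_jw_j=\langle\psi,\mathsf Q\psi\rangle\in[e^{-\varepsilon},1]$. The integral over $\theta$ of the right-hand side above is convex and symmetric in $(w_1,\dots,w_d)$. It therefore does not increase when the $w_j$ are replaced by their mean. With $\varphi(\theta)=d^{-1}\sum_j\cos\theta_j$, Parseval's identity yields
\[
1+\langle\psi,K\psi\rangle\ge\int_{[-\pi,\pi]^d}\frac1{1-\gamma e^{-2\varepsilon}\varphi(\theta)^2}\,\frac{d\theta}{(2\pi)^d}.
\]
As $\gamma\uparrow1$ and $\varepsilon\downarrow0$, the integral increases to $1+\mathsf K$. This proves \eqref{eq:comp}. \smallskip

\emph{Step 2: growth on a fixed graph.} We have $\chi\mathsf K>1$. By \eqref{eq:comp} and monotone convergence, there are a finite $F\subseteq\cC(\mu)$ and $k_0\ge1$ such that the symmetric matrix $K'=(\chi\sum_{k=1}^{k_0}\mathsf Q^k(x,y)^2)_{x,y\in F}$ has an eigenvalue $\zeta>1$. With $X,X'$ independent walks,
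\[
\E[Z_n(x,x)^2]=E_{x,\mu}^{\otimes2}\Big[\prod_{i=1}^n\big(1+\chi\mathbf 1_{\{X_i=X_i'\}}\big);X_n=X_n'=x\Big].
\]
Expand the product, and keep the terms indexed by sets of $2j$ times containing $n$. The degree ratios cancel along a closed loop, so
\[
\sum_{x\in F}\sum_{n\le2jk_0}\E[Z_n(x,x)^2]\ge\operatorname{tr}\big((K')^{2j}\big)\ge\zeta^{2j}.
\]
Thus $\E[Z_n(x,x)^2]$ is unbounded in $n$ for some $x\in F$. Since $x$ is connected to $0$, $\sup_ng_n(\mu)=\infty$. \smallskip

\emph{Step 3: uniformity.} Each $g_n$ depends on finitely many edges. By compactness, there is $M$ such that $\max_{1\le k\le M}g_k(\mu)\ge2$ for all $\mu\in\cG$. Let $\underline g_n=\min_\cG g_n>0$. Dropping cross terms gives $g_{k+n}(\mu)\ge g_k(\mu)\underline g_n$. Hence $\underline g_n\ge2\min_{1\le k\le M}\underline g_{n-k}$ for $n\ge M$, and $\underline g_n\to\infty$.
\end{proof}

On $\Z^d$, the next lemma is the localization theorem of \cite{JL1,JL2}.

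\begin{lemma}\label{lem:tail}
Let $\beta>\bL$. There is $c_2\in(0,1]$ such that, for every $\mu\in\cG$ for which strong disorder holds at $\beta$,
\[
\P\Big[\sup_{n,y}Z_n(0,y)>u\Big]\ge\frac{c_2}u\qquad\text{for all }u\ge1.
\]
\end{lemma}

\begin{proof}
Let $z_n=Z_n(0,\cdot)$ and $\bar z_n(y)=\sum_xz_n(x)q_1(x,y)$, so that $z_{n+1}(y)=\eta(n+1,y)\bar z_n(y)$. Writing $\|\cdot\|$ for the $\ell^2$-norm, we have $\|\bar z_n\|^2\le2d\|z_n\|^2$ and $\|\bar z_n\|_\infty\le2d\|z_n\|_\infty$. With $m$ from Proposition~\ref{prop:L2}, define
\[
J_n=\sum_{k=0}^{m-1}\E\big[\|z_{n+k}\|^2\,\big|\,\cF_n\big].
\]
Since $\E[\|z_{n+1}\|^2|\cF_n]=(1+\chi)\|\bar z_n\|^2$, we have $J_n\le C_1\|z_n\|^2$. Dropping cross terms,
\begin{equation}\label{eq:drift}
\E[J_{n+1}|\cF_n]-J_n=\E\big[\|z_{n+m}\|^2\big|\cF_n\big]-\|z_n\|^2\ge\sum_xz_n(x)^2\big(g_m(\tau_x\mu)-1\big)\ge\|z_n\|^2.
\end{equation}

Let $\sigma=\inf\{n:\|z_n\|_\infty>u\}\ge1$. For $N\ge1$ put $\sigma_N=\sigma\wedge N$ and $S_N=\E[\sum_{n<\sigma_N}\|z_n\|^2]<\infty$. By \eqref{eq:drift} and optional stopping, $S_N\le C_1\E[\|z_{\sigma_N}\|^2]$. Now $\|\bar z_{\sigma_N-1}\|_\infty\le2du$. Separating the sites according to whether $\eta(\sigma_N,y)\le L$, we obtain
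\[
\|z_{\sigma_N}\|^2\le2duL\,W_{\sigma_N}+\sum_{n<\sigma_N}\sum_y\bar z_n(y)^2\eta(n+1,y)^2\mathbf 1_{\{\eta(n+1,y)>L\}}.
\]
Therefore
\[
S_N\le2dC_1Lu+2dC_1\E[\eta^2;\eta>L]\,S_N.
\]
Choosing $L$ large gives $S_N\le Cu$, and so
\[
\E[W_{\sigma_N}^2]=1+\chi\,\E\Big[\sum_{n<\sigma_N}\|\bar z_n\|^2\Big]\le C_2u.
\]
The stopped martingale thus converges in $L^2$. By strong disorder its limit is $W_\sigma\mathbf 1_{\{\sigma<\infty\}}$. Hence $1=\E[W_\sigma;\sigma<\infty]\le(C_2u\,\P[\sigma<\infty])^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:sharp}
If $\beta>\bL$ and strong disorder holds at $\beta$ for every $\mu\in\cG$, then $\fF(\beta)<0$.
\end{proposition}

\begin{proof}
Set $\gamma=c_2/2$ and $u=(4/\gamma)^{3d+1}$. The sets of $\mu\in\cG$ with $\P[\max_{n\le M,y}Z_n(0,y)>u]>\gamma/u$ are open and increase with $M$. By Lemma~\ref{lem:tail} they cover $\cG$, so one of them equals $\cG$. We fix this $M$.

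At the first time $n$ at which $\max_yZ_n(0,y)>u$, restart from a maximizing $y$. The later environment is independent of the past, and $\tau_y\mu\in\cG$. Iterating $k$ times, we get for all $\mu\in\cG$ and $t=kM$
\begin{equation}\label{eq:concat}
\P\Big[\max_{n\le t}W_n>u^k\Big]\ge(\gamma/u)^k.
\end{equation}
For $x\in\cC(\mu)$ and $j\ge0$, let
\[
A_{j,x}=\Big\{\max_{n\le t}\sum_yZ_{jt,jt+n}(x,y)>u^k\Big\}.
\]
Doob's inequality gives $\P[A_{j,x}]\le u^{-k}$. Optional stopping and \eqref{eq:concat} give
\[
\E\Big[\sum_yZ_{jt,(j+1)t}(x,y);A_{j,x}\Big]\ge u^k\,\P[A_{j,x}]\ge\gamma^k.
\]
Let $N=\lceil(2/\gamma)^k\rceil$ and $T=Nt$. Let $A$ be the union of the $A_{j,x}$ over $j<N$ and $x\in\cC(\mu)\cap B(0,T)$. Then $\P[A]\le(2T+1)^{d+1}u^{-k}$. Decomposing according to the positions $x_j$ at the times $jt$, with $x_0=0$,
\[
\E[W_T;A^c]\le\sum_{x_1,\dots,x_N}\prod_{j=0}^{N-1}\E\big[Z_{jt,(j+1)t}(x_j,x_{j+1});A_{j,x_j}^c\big]\le(1-\gamma^k)^N\le e^{-2^k}.
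\]
For large $k$ we have $2T+1\le(3/\gamma)^k$. So by \eqref{eq:event}, uniformly in $\mu\in\cG$,
\[
\sum_y\E\big[\sqrt{Z_T(0,y)}\big]\le(3/4)^{(3d+1)k/2}+(3/\gamma)^{dk}e^{-2^{k-1}}.
\]
This tends to $0$ as $k\to\infty$, and \eqref{eq:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (ii)]
If $\fF(\beta)<0$, then \eqref{eq:rate} and Lemma~\ref{lem:conc} show that strong disorder holds for every $\nu\in\cG$. Conversely, suppose that strong disorder holds for every $\nu\in\cG$. It then holds on $\Z^d$, so $\beta>\bL$ by \eqref{eq:gap}. Proposition~\ref{prop:sharp} gives $\fF(\beta)<0$.

This proves the equivalence, and \eqref{eq:main} follows from part (i). If $\bcl<\infty$, then $\fF(\bcl)=0$ by continuity. The equivalence then provides a graph in weak disorder at $\bcl$.
\end{proof}

We close the section with the high-dimensional asymptotics. The lower bound on $\beta_c(\Z^d)$ uses non-integer moments, an idea due to Evans and Derrida \cite{ED}, and we claim no novelty for it.

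\begin{proof}[Proof of Proposition~\ref{prop:highd}]
All degrees are at most $2d$, so
\[
\sum_y\E[Z_1(0,y)^s]\le(2d)^{1-s}e^{\lambda(s\beta)-s\lambda(\beta)}.
\]
This is less than $1$ for $s$ close to $1$ if $\beta\lambda'(\beta)-\lambda(\beta)>\log(2d)$. In the Gaussian case, \eqref{eq:crit} therefore gives $\bcl\le\sqrt{2\log(2d)}$.

Fix $\alpha\in(1,2]$ and let $\Sigma_\alpha=\sum_{k\ge1}\sum_z\mathsf p_k(z)^\alpha\le\sum_{k\ge1}\|\mathsf p_k\|_\infty^{\alpha-1}$. The sequence $\|\mathsf p_k\|_\infty$ is non-increasing and starts at $1/(2d)$. Pairing opposite steps gives $\|\mathsf p_{2j}\|_\infty=\mathsf p_{2j}(0)\le(j/d)^j$. Fourier inversion and $\varphi(\theta)\le1-2|\theta|^2/(\pi^2d)$ give $\|\mathsf p_k\|_\infty\le2(d/k)^{d/2}$. Fix $j\ge3/(\alpha-1)$, and use these three bounds for $k\le2j$, $2j<k\le d^2$ and $k>d^2$ respectively. This gives $\Sigma_\alpha=O(d^{1-\alpha})$ as $d\to\infty$. In particular $\mathsf K=\Sigma_2\asymp1/d$, and $\bL\sim\sqrt{\log d}$.

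On $\Z^d$, with $Z_k^\circ(y)=Z_k(0,y)/\eta(k,y)$, one has the martingale decomposition
\[
Z_k^\circ(y)=\mathsf p_k(y)+\sum_{1\le i<k}\sum_zZ_i^\circ(z)\big(\eta(i,z)-1\big)\mathsf p_{k-i}(y-z).
\]
Martingale differences satisfy $\E|\sum\xi_i|^\alpha\le2\sum\E|\xi_i|^\alpha$, see \cite{vBE}. Hence $Y_n=\sum_{k=1}^n\sum_y\E[Z_k^\circ(y)^\alpha]$ obeys
\[
Y_n\le2\Sigma_\alpha+4\Sigma_\alpha\,\E|\eta-1|^\alpha\,Y_n.
\]
If $4\Sigma_\alpha\E|\eta-1|^\alpha<1$, then $Y_n$ is bounded. In that case $W_n=1+\sum_{k\le n,y}Z_k^\circ(y)(\eta(k,y)-1)$ is bounded in $L^\alpha$, and weak disorder holds. As $\E|\eta-1|^\alpha\le2e^{\alpha(\alpha-1)\beta^2/2}$, we get $\beta_c(\Z^d)^2\ge(2/\alpha-o(1))\log d$. Let $\alpha\downarrow1$ and use \eqref{eq:main}.
\end{proof}

\section{The decay rate of $W^\beta_{n,\mu}$}\label{s:decay}

We begin with the upper bound. A \emph{rectangle} is a set $R=I\times S$, where $I\subseteq[1,T]$ is an interval of integers and $S\subseteq\Z^d$ is finite and non-empty. A path is \emph{caught} by $R$ if $X_i\in S$ for at least half of the times $i\in I$.

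\begin{lemma}\label{lem:catch}
There is $c_3>0$, depending only on $\beta$ and the law of $\omega$, with the following property. If $\cR$ is a finite family of rectangles with $|I|\ge\Lambda|S|$, then there is an event $A$ such that, for $\mu\in\cG$ and $x\in\cC(\mu)$,
\[
\P[A]\le|\cR|e^{-c_3\Lambda},\qquad\E[W_T(x);A^c]\le e^{-c_3\Lambda}+P_{x,\mu}[X\text{ is caught by no }R\in\cR].
\]
\end{lemma}

\begin{proof}
Let $h=\lambda'(\beta)>0$ and $A_R=\{\sum_{(i,y)\in R}\omega(i,y)\ge h|I|/4\}$, and let $A=\bigcup_RA_R$. For small $\vartheta>0$ we have $0\le\lambda(\pm\vartheta)\le C\vartheta^2$ and $\lambda(\beta-\vartheta)-\lambda(\beta)\le-h\vartheta+C\vartheta^2$. Given a path, let $\P_X$ have density $\prod_{i\le T}\eta(i,X_i)$ with respect to $\P$. If $X$ is caught by $R$, Chernoff's bound shows that both $\P[A_R]$ and $\P_X[A_R^c]$ are at most
\[
\exp\big(-\vartheta h|I|/4+C\vartheta^2|I||S|\big).
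\]
Take $\vartheta=\delta/|S|$ with a small constant $\delta$, and note that $\E[W_T(x);A^c]=E_{x,\mu}[\P_X[A^c]]$.
\end{proof}

Let $\nu_0\in\cG$ be the configuration whose open edges are those of the first coordinate axis. If $y$ is a $(\nu_0,L)$-site, we call $\{y+je_1:|j|\le L\}$ an \emph{$L$-tube} with center $y$. Inside a tube the walk is one-dimensional. Started at the center, it stays in the tube for $t$ steps with probability at least
\begin{equation}\label{eq:tube}
\cos^t\big(\pi/(2L+2)\big)\ge e^{-3t/L^2}.
\end{equation}
The next lemma says that tubes are easy to reach, except from a set of volume $O(\log n)$.

\begin{lemma}\label{lem:geom}
For each $L\ge1$ there are $c_L,C_L>0$ such that the following holds for $\widehat\Q_p$-a.e.\ $\mu$ and all large $n$. For each $x\in B(0,n)$ there is a set $S_x$ with $|S_x|\le C_L\log n$ such that, from every $y\in\cC_\infty\cap B(x,\log^2n)\setminus S_x$, the walk visits the center of an $L$-tube within $C_L(\log\log n)^4$ steps with probability at least $c_L$.
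\end{lemma}

\begin{proof}
Tile $\Z^d$ by cubes of side $\ell$, where $\ell$ is large. Call a cube \emph{bad} if $N_{\nu_0,L}(y,\ell)$ occurs for one of its points $y$, and \emph{good} otherwise. By Lemma~\ref{lem:pattern}, a cube is bad with probability at most $\ell^de^{-c(L)\ell}$. This event depends only on edges within distance $2\ell$ of the cube. Hence $w$ given cubes are all bad with probability at most $\delta^w$, where
\[
\delta=(\ell^de^{-c(L)\ell})^{1/6^d}.
\]
Two cubes are adjacent if they share a face. The number of connected sets of $w$ cubes containing a given cube is at most $C_3^w$, with $C_3=C_3(d)$. Fix $\ell$ so that $2eC_3\delta\le e^{-1}$. Then all connected components of bad cubes are a.s.\ finite.

Let $r=\lceil(\log\log n)^2\rceil$. Let $S_x$ be the union of the bad components that have at least $r$ cubes and meet $B(x,\log^2n)$. For large $n$, at most $e^r$ cubes meet this ball. A possible value of $S_x$ with $w$ cubes has at most $w/r$ components. It is specified by their sizes, one cube of each meeting the ball, and their shapes. There are thus at most $2^w(e^r)^{w/r}C_3^w$ such values, and $S_x$ has exactly $w$ cubes with probability at most $e^{-w}$. A union bound and the Borel--Cantelli lemma give $|S_x|\le(d+2)\ell^d\log n$ for all $x\in B(0,n)$ and all large $n$.

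A point $y$ as in the statement lies in a good cube, or in a bad component with fewer than $r$ cubes. The expected exit time from a finite set $D\subseteq\cC_\infty$ is at most $2d|D|^2$, because the effective resistance from a point of $D$ to its complement is at most $|D|$. So the walk is in a good cube within $4d(r\ell^d)^2$ steps with probability at least $\frac12$. From a point of $\cC_\infty$ in a good cube, it reaches the center of an $L$-tube within $\ell$ steps with probability at least $(2d)^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}, part (i)]
Let $\Lambda=\lceil20d\,c_3^{-1}\log\log n\rceil$ and $t=(2L+1)\Lambda$. Fix $L$, independently of $n$, so large that $e^{-3t/L^2}\ge(\log n)^{-1/4}$ for large $n$. Let $T=\Lambda\lceil C_L\log n\rceil$, so that $2T+1\le\log^2n$ for large $n$.

Fix $x\in\cC_\infty\cap B(0,n)$. Let $\cR$ consist of $[1,T]\times S_x$, if $S_x\ne\emptyset$, and of all rectangles $I\times S$ where $|I|=t$ and $S$ is an $L$-tube centered in $B(x,T)$. All of these satisfy $|I|\ge\Lambda|S|$, and $|\cR|\le(\log n)^{4d}$.

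Put $t_*=\lceil(\log n)^{1/4}\rceil$. Let $\sigma_1$ be the first positive time at which the walk is outside $S_x$. Let $\sigma_{j+1}$ be the first such time that is at least $\sigma_j+t_*$. Suppose that $\sigma_j+t_*\le T$. By Lemma~\ref{lem:geom} and \eqref{eq:tube}, conditionally on the past at time $\sigma_j$, the walk spends $t$ consecutive times of $[\sigma_j,\sigma_j+t_*]$ in one tube, starting at its center, with probability at least $c_L(\log n)^{-1/4}$. It is then caught.

A path that is not caught spends more than $T/2$ times outside $S_x$. It therefore makes at least $T/(2t_*)-1$ such attempts, and fails in all of them. This has probability at most $\exp(-c\sqrt{\log n})$. Lemma~\ref{lem:catch} and \eqref{eq:event} now give, for large $n$ and uniformly in $x$,
\[
\sum_y\E\big[\sqrt{Z_T(x,y)}\big]\le(\log n)^{2d}\big((\log n)^{-8d}+2(\log n)^{-10d}\big)\le(\log n)^{-d}.
\]
Since $T\le C\log n\log\log n$, \eqref{eq:fv} yields
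\[
\E[\sqrt{W_n}]\le(\log n)^{-d\lfloor n/T\rfloor}\le e^{-cn/\log n}.
\]
We conclude by Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}, part (ii)]
Let $D=B(0,m_n)$, $V=|D|\asymp\log n$ and $o=m_ne_1$. Let $\nu\in\cG$ be the configuration whose open edges are those with both endpoints in $D$, together with the half-line from $o$ in direction $e_1$. We claim that, if $\chi\le\chi_0(d)$, then
\begin{equation}\label{eq:cavity}
\min_{x\in D}\E\Big[\log\sum_{y\in D}Z_{V,\nu}(x,y);\ \text{paths staying in }D\Big]\ge-C,
\end{equation}
where the notation means that the partition function is restricted to paths that stay in $D$. This quantity depends only on the edges of $E(D)$. So Lemmas~\ref{lem:all} and~\ref{lem:lower} then give $\E[\log W_n]\ge-Cn/V-C\sqrt n$, and Lemma~\ref{lem:conc} finishes the proof. \smallskip

\emph{Step 1: conditioning to stay in $D$.} Let $\bar q_k$ be the transition probabilities of the simple random walk on the box $D$. We use the standard bound
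\[
\bar q_k(x,y)\le C(d)\big(k^{-d/2}+V^{-1}\big),\qquad k\ge1,
\]
a consequence of the Nash inequality for boxes, see \cite{DSC}. As $d\ge3$, it gives $\sum_{k\le V}\max_{x,y}\bar q_k(x,y)\le C(d)$.

The walk on $\nu$ killed upon leaving $D$ is the walk on the box, killed with probability $1/(2d)$ at each visit to $o$. The box walk visits $o$ at most $C(d)$ times on average up to time $V$. By Jensen's inequality, the killed walk therefore survives $V$ steps with probability at least $c(d)$, from any starting point. Conditioned on survival up to time $V$, it is a time-inhomogeneous Markov chain whose $k$-step transition probabilities are at most $\bar q_k/c(d)$. Two independent copies of this chain, started from the same point at any time, thus collide at most $C_4=C_4(d)$ further times on average.

Let $\widehat W_j(x)$ be the normalized partition function of this chain, started from $x$ at time $j$ and run until time $V$. Set $\chi_0=1/(9C_4)$. Expanding the second moment gives
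\[
\E[\widehat W_j(x)^2]\le\sum_{i\ge0}(\chi C_4)^i\le9/8.
\]
The restricted partition function in \eqref{eq:cavity} is at least $c(d)\widehat W_0(x)$. It therefore suffices to bound $f=\max_{j,x}\E[-\log\widehat W_j(x)]\in[0,\infty)$ by a constant. \smallskip

\emph{Step 2: bounding $f$.} For a probability vector $\alpha$ and $U=\sum_y\alpha_y\eta(1,y)$, one has
\begin{equation}\label{eq:log}
\E[-\log U]\le C\,\E[(U-1)^2],
\end{equation}
as in \cite[Lemma 3.1]{CSY}. Indeed, $U-1-\log U\le2(U-1)^2+(\log U)_-\mathbf 1_{\{U<1/2\}}$. Here $\E[(\log U)_-^2]\le\E[(\log\eta)^2]$ by convexity, and $\P[U<\frac12]\le16\,\E[(U-1)^4]\le C\,\E[(U-1)^2]^2$. Cauchy--Schwarz gives \eqref{eq:log}.

Take $(j,x)$ attaining $f$. Let $M_k=\E[\widehat W_j(x)|\cF_k]$ and $\sigma=V\wedge\inf\{k\ge j:M_k<\frac12\}$. Doob's inequality gives $\P[\sigma<V]\le\frac12$. The ratio $M_V/M_\sigma$ is an $\cF_\sigma$-measurable convex combination of the $\widehat W_\sigma(y)$, so $\E[-\log(M_V/M_\sigma)]\le f/2$. Applying \eqref{eq:log} conditionally to $M_{k+1}/M_k$, and using $M_k\ge\frac12$ for $k<\sigma$,
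\[
\E[-\log M_\sigma]\le4C\,\E\Big[\sum_{j\le k<\sigma}(M_{k+1}-M_k)^2\Big]\le C/2.
\]
Hence $f\le C/2+f/2$, which proves \eqref{eq:cavity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}, part (iii)]
By Theorem~\ref{thm:main}, $\fF(\beta)=0$. Combine \eqref{eq:low} for $m=m_n$ with \eqref{eq:rate}, and apply Lemma~\ref{lem:conc}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] By Theorem~\ref{thm:main}, the equality $\bcl=\beta_c(\Z^d)$ is equivalent to a statement that does not involve percolation: no infinite connected subgraph of $\Z^d$ has a larger critical point than $\Z^d$. We expect this to be true but have not proved it. Proposition~\ref{prop:L2} is its $L^2$ analogue. Related monotonicity results for averaged return probabilities can be found in \cite{Ly}.
\item[(2)] The first display in the proof of Proposition~\ref{prop:highd} shows that $\bcl<\infty$ if $\omega$ is unbounded from above, as was known from \cite{CSZ}. For bounded environments with $\beta_c(\Z^d)=\infty$, our results give $\beta_c(\cC_\infty)=0$ and $\overline\beta_c(\cC_\infty)=\infty$.
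\item[(3)] Theorem~\ref{thm:decay} determines the order of $\log W^\beta_{n,\mu}$ only for small $\beta$. In the rest of $(0,\bcl]$, the powers of $\log n$ in parts (i) and (iii) differ, and the correct one remains open.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{BT} Q.~Berger and F.~L.~Toninelli. On the critical point of the random walk pinning model in dimension $d=3$. \emph{Electron. J. Probab.} 15, 2010.
\bibitem{B} M.~Birkner. A condition for weak disorder for directed polymers in random environment. \emph{Electron. Commun. Probab.} 9, 2004.
\bibitem{BS} M.~Birkner and R.~Sun. Annealed vs quenched critical points for a random walk pinning model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 2010.
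\bibitem{CH} P.~Carmona and Y.~Hu. Strong disorder implies strong localization for directed polymers in a random environment. \emph{ALEA} 2, 2006.
\bibitem{CSY} F.~Comets, T.~Shiga and N.~Yoshida. Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli} 9, 2003.
\bibitem{CV} F.~Comets and V.~Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2, 2006.
\bibitem{CSZ} C.~Cosco, I.~Seroussi and O.~Zeitouni. Directed polymers on infinite graphs. \emph{Comm. Math. Phys.} 386, 2021.
\bibitem{CN} F.~Cottini and M.~Nitzschner. Non-coincidence of critical points for directed polymers on supercritical percolation clusters. arXiv:2510.24532.
\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Nash inequalities for finite Markov chains. \emph{J. Theoret. Probab.} 9, 1996.
\bibitem{ED} M.~R.~Evans and B.~Derrida. Improved bounds for the transition temperature of directed polymers in a finite-dimensional random medium. \emph{J. Stat. Phys.} 69, 1992.
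\bibitem{HXX} J.~Hong, J.~Xiong and W.~Xu. A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.
\bibitem{JL1} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{JL2} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.
\bibitem{L} H.~Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294, 2010.
\bibitem{LW} Q.~Liu and F.~Watbled. Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{Ly} R.~Lyons. Monotonicity of average return probabilities for random walks in random environments. arXiv:1705.07451.
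\bibitem{N} M.~Nitzschner. Absence of weak disorder for directed polymers on supercritical percolation clusters. arXiv:2205.06206.
\end{thebibliography}

\end{document}
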